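\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

\title[Cocenter of the cyclotomic Hecke algebras]{A short proof of the basis theorem for the cocenter of the cyclotomic Hecke algebra of type $G(r,1,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hu and Shi that arbitrary reduced expressions of minimal length representatives of the conjugacy classes of $G(r,1,n)$ yield a basis of the cocenter of the cyclotomic Hecke algebra, and that the center is free and stable under base change. The proof works over any commutative ring. It rests on one statement about cyclic rotations of words, which also gives their theorem on minimal length elements.
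\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix positive integers $r$ and $n$, and put $\zeta:=e^{2\pi\sqrt{-1}/r}$. The complex reflection group of type $G(r,1,n)$ is the group $W_n\cong(\Z/r\Z)\wr\Sym_n$ of monomial $n\times n$ matrices with nonzero entries in $\langle\zeta\rangle$. It is generated by $t:=\diag(\zeta,1,\dots,1)$ and the transpositions $s_i:=(i,i+1)$, $1\leq i<n$.

\begin{dfn}
A \emph{word} is a finite sequence $u$ of letters from $S:=\{t,s_1,\dots,s_{n-1}\}$; inverses are not allowed. We write $|u|$ for its number of letters and $\overline u$ for its product in $W_n$. The \emph{length} $\ell(w)$ of $w\in W_n$ is the least value of $|u|$ with $\overline u=w$. A word attaining this value is a \emph{reduced expression} of $w$.
\end{dfn}

Let $\Cl(W_n)$ be the set of conjugacy classes of $W_n$, and let $C_{\min}$ be the set of shortest elements of $C\in\Cl(W_n)$. For $s\in S$, the notation $w\overset{s}{\to}w'$ means that
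$$
w'=sws^{-1},\qquad \ell(w')\leq\ell(w),\qquad \min\{\ell(sw),\ell(ws^{-1})\}<\ell(w).
$$
We write $w\to w'$ if a chain of such steps, possibly empty, leads from $w$ to $w'$. The first result we reprove is due to Geck and Pfeiffer \cite{GP} for $r\leq2$ and to Hu and Shi \cite{HS} in general. For finite Coxeter groups there is also a geometric proof by He and Nie \cite{HN}.

\begin{thm}\label{main1}
If $C\in\Cl(W_n)$ and $w\in C$, then $w\to w'$ for some $w'\in C_{\min}$.
\end{thm}

Let $R$ be a commutative ring, $\xi\in R^\times$ and $Q_1,\dots,Q_r\in R$. The cyclotomic Hecke algebra $\HH_{n,R}$ of \cite{AK,BrM} is the unital $R$-algebra with generators $T_0,\dots,T_{n-1}$ and relations
$$
\begin{aligned}
&(T_0-Q_1)\cdots(T_0-Q_r)=0, && (T_i-\xi)(T_i+1)=0\quad(i\geq1),\\
&T_0T_1T_0T_1=T_1T_0T_1T_0, && T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\quad(i\geq1),\\
&T_iT_j=T_jT_i\quad(|i-j|\geq2).
\end{aligned}
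$$
Put $T_t:=T_0$ and $T_{s_i}:=T_i$, and for a word $u=x_1\cdots x_k$ put $T_u:=T_{x_1}\cdots T_{x_k}$. When $r>2$, two reduced expressions of the same element may give different elements of $\HH_{n,R}$.

The \emph{cocenter} of an $R$-algebra $H$ is $\Tr(H):=H/[H,H]$, where $[H,H]$ is the $R$-span of the commutators. We denote the center by $Z(H)$, and the set of $r$-tuples of partitions of total size $n$ by $\PP_{r,n}$. Our main object is the following theorem.

\begin{thm}\label{main2}
Let $R$ be a commutative ring, $\xi\in R^\times$ and $Q_1,\dots,Q_r\in R$.

1) For every $C\in\Cl(W_n)$, let $\bw_C$ be any reduced expression of any element of $C_{\min}$. Then
\begin{equation}\label{basis}
\bigl\{T_{\bw_C}+[\HH_{n,R},\HH_{n,R}]\bigm| C\in\Cl(W_n)\bigr\}
\end{equation}
is an $R$-basis of $\Tr(\HH_{n,R})$. Thus $\Tr(\HH_{n,R})$ is free of rank $|\PP_{r,n}|$.

2) Assume also that $Q_1,\dots,Q_r\in R^\times$. Then $Z(\HH_{n,R})$ is free of rank $|\PP_{r,n}|$, and the canonical map $R'\otimes_RZ(\HH_{n,R})\to Z(\HH_{n,R'})$ is an isomorphism for every commutative $R$-algebra $R'$.

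In particular, over a field and with nonzero parameters, the center and the cocenter have dimension $|\PP_{r,n}|$, whatever the characteristic and the parameters.
\end{thm}

Hu and Shi \cite{HS} proved this with $R$ and $R'$ domains and with all parameters invertible. The dimension of the center in the degenerate case had been found earlier by Brundan \cite{Bru}, and an analogue of the cocenter basis for cyclotomic Sergeev algebras is given in \cite{LS}. The dimension formula is an input to the recent proof of the center conjecture in \cite{HMSW}.

We now describe the proof and what it owes to earlier work. The difficulty is to show that \eqref{basis} spans. Following \cite{GP,HS}, we reduce each word to a product of blocks, one for each cycle, and then put the blocks in order. The blocks and their preferred order are essentially those of \cite{HS}. The reduction to blocks is the double coset induction used there, which is also familiar from the construction of Markov traces \cite{J,La}. The passage from spanning to Theorem \ref{main2}, by generic semisimplicity and duality, follows the idea of \cite{HS} as well.

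The simplification lies in two points. First, in \cite{HS} adjacent blocks are exchanged by three families of explicit conjugations, modelled on \cite[Proposition 2.4]{GP}, whose verification occupies the appendix of that paper. We never exchange colored blocks of different sizes. We show that a pair in the wrong order can be rotated until a square $s_i^2$ appears, and that a pair of equal size can be rotated into a product of two factors that differ only in their colors (Lemma \ref{sort}). Second, we work in a monoid whose relations preserve the number of letters. We therefore never have to check that a word is reduced. The normal form and the comparison of reduced expressions due to Bremke and Malle \cite{BM}, on which \cite{HS} relies, are not needed, and a single reduction serves both the group and the algebra.

The paper is arranged as follows. Section 2 states the classical facts that we quote and proves one identity in $\HH_{n,R}$. Section 3 treats words and proves Theorem \ref{main1}. Section 4 proves Theorem \ref{main2}.

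\section{Preliminary}

Let $w\in W_n$. To each cycle of the underlying permutation attach the pair $(m,a)$, where $m$ is the size of the cycle and $\zeta^a$, with $0\leq a<r$, is the product of the nonzero entries of $w$ in the columns belonging to it. The multiset of these pairs is the \emph{type} of $w$. Two elements are conjugate exactly when they have the same type \cite[Chapter I, Appendix B]{Mac}. Hence $|\Cl(W_n)|=|\PP_{r,n}|$.

Let $A:=\Z[\hat\xi^{\pm1},\hat Q_1,\dots,\hat Q_r]$, where $\hat\xi,\hat Q_1,\dots,\hat Q_r$ are indeterminates, and let $\K$ be an algebraic closure of its field of fractions. The algebras $\HH_{n,A}$ and $\HH_{n,\K}$ are taken with these indeterminates as parameters. By the presentation, $\HH_{n,R}\cong R\otimes_A\HH_{n,A}$, where $A\to R$ sends $\hat\xi\mapsto\xi$ and $\hat Q_i\mapsto Q_i$.

We quote two results on $\HH_{n,R}$. Neither is used in the proof that \eqref{basis} spans.

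\begin{lem}[{\cite[\S3]{AK}}]\label{AK}
The algebra $\HH_{n,A}$ is a free $A$-module of rank $r^nn!$. The algebra $\HH_{n,\K}$ is semisimple, and its simple modules are indexed by $\PP_{r,n}$.
\end{lem}

\begin{lem}[{\cite{MM}}]\label{MM}
If $\xi,Q_1,\dots,Q_r\in R^\times$, then $\HH_{n,R}$ has a symmetrizing form. That is, there is an $R$-linear map $\tau\colon\HH_{n,R}\to R$ with $\tau(hh')=\tau(h'h)$ for all $h,h'$, such that $h\mapsto\tau(h\,\cdot\,)$ is an isomorphism $\HH_{n,R}\to\Hom_R(\HH_{n,R},R)$.
\end{lem}

The next identity is a special case of a known commutation formula (see \cite{AK,BM}).

\begin{lem}\label{weak}
If $n\geq2$ and $a\geq1$, then
$$
T_1T_0^aT_1T_0-T_0T_1T_0^aT_1=(\xi-1)\bigl(T_0^aT_1T_0-T_0T_1T_0^a\bigr).
$$
\end{lem}

\begin{proof}
Since $T_0$ commutes with $T_1T_0T_1$, we have $T_0^aT_1T_0T_1=T_1T_0T_1T_0^a$. Multiplying by $T_1^{-1}$ on the left and on the right gives $T_1^{-1}T_0^aT_1T_0=T_0T_1T_0^aT_1^{-1}$. Now substitute $\xi T_1^{-1}=T_1-(\xi-1)$.
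\end{proof}

\section{Minimal length elements in the conjugacy classes of $W_n$}

In this section we determine words up to rotation and up to a few homogeneous relations. Theorem \ref{main1} is deduced at the end.

\subsection{A monoid and its double coset decomposition}

\begin{dfn}
Let $M$ be the monoid generated by $S$ subject to the relations
\begin{equation}\label{rel}
\begin{aligned}
&s_is_j=s_js_i\quad(|i-j|\geq2), && s_is_{i+1}s_i=s_{i+1}s_is_{i+1},\\
&ts_i=s_it\quad(i\geq2), && t\,s_1t^as_1=s_1t^as_1\,t\quad(a\geq1).
\end{aligned}
\end{equation}
Let $\sim$ be the equivalence relation on $M$ generated by $xy\sim yx$ for $x,y\in M$. Let $I$ be the set of elements $xs_i^2y$ and $xt^ry$ with $x,y\in M$ and $1\leq i<n$. We call $u\in M$ \emph{reducible} if $u\sim v$ for some $v\in I$.
\end{dfn}

The last relation in \eqref{rel} is one of the weak braid relations of \cite{BM}. We use the same symbol for a word and for its image in $M$, and \emph{all identities between words in this section are identities in $M$}.

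Concretely, $u\sim v$ means that the word $u$ can be turned into the word $v$ by moves of two kinds: applying a relation from \eqref{rel}, and moving the last letter to the front. Indeed, every rotation is an iterate of the second move. The relations \eqref{rel} hold in $W_n$, the last one because $t$ and $s_1t^as_1$ are diagonal matrices. So $u\sim v$ implies that $|u|=|v|$ and that $\overline u$ is conjugate to $\overline v$.

The first line of \eqref{rel} gives the usual shift rules
\begin{equation}\label{shift}
(s_p\cdots s_q)\,s_i=s_{i+1}\,(s_p\cdots s_q),\qquad s_i\,(s_q\cdots s_p)=(s_q\cdots s_p)\,s_{i+1}
\end{equation}
for $p\leq i<q$. Put $M_0:=\{1\}$. For $1\leq k\leq n$, let $M_k$ be the submonoid generated by $t,s_1,\dots,s_{k-1}$, and define
$$
z_{k,0}:=1,\qquad z_{k,a}:=s_{k-1}\cdots s_1\,t^a\,s_1\cdots s_{k-1}\quad(1\leq a<r).
$$

\begin{lem}\label{comm}
The elements $s_k$ and $z_{k,a}$ commute with $M_{k-1}$. Moreover, $z_{k,a}$ commutes with $s_i$ for $i>k$.
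\end{lem}

\begin{proof}
Only the claim that $z_{k,a}$ commutes with $M_{k-1}$, for $k\geq2$ and $a\geq1$, needs an argument. The letter $t$ commutes with $s_1t^as_1$ and with $s_2,\dots,s_{k-1}$. If $i\leq k-2$, then by \eqref{shift} the letter $s_i$ becomes $s_{i+1}$ on passing $s_{k-1}\cdots s_1$, then commutes with $t^a$, and becomes $s_i$ again on passing $s_1\cdots s_{k-1}$.
\end{proof}

Let $\DD_1:=\{z_{1,a}\mid 0\leq a<r\}$ and $\DD_k:=\{s_{k-1}\}\cup\{z_{k,a}\mid 0\leq a<r\}$ for $2\leq k\leq n$.

\begin{lem}\label{dc}
For $1\leq k\leq n$ we have $M_k\subseteq I\cup M_{k-1}\DD_kM_{k-1}$.
\end{lem}

\begin{proof}
We use induction on $k$. The case $k=1$ is clear, as $M_1$ consists of the powers of $t$. Let $k\geq2$, put $s:=s_{k-1}$, and call the right-hand side $X$. The set $X$ contains $1$ and is stable under multiplication by $M_{k-1}$ on both sides. It is enough to show $Xs\subseteq X$, and hence to show $dvs\in X$ for $d\in\DD_k$ and $v\in M_{k-1}$.

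This is clear if $d=1$ or $v\in I$. If $d=z_{k,a}$ with $a\geq1$, then $dvs=vds\in I$, because $d$ ends with $s$. There remains the case $d=s$ and $v\notin I$. By induction $v=v'd'v''$ with $v',v''\in M_{k-2}$ and $d'\in\DD_{k-1}$, so $svs=v'(sd's)v''$. The middle factor equals $s^2$, or $s_{k-2}\,s\,s_{k-2}$, or $z_{k,a}$ with $a\geq1$. In each case $svs\in X$.
\end{proof}

\subsection{Block words and minimal length elements}

\begin{dfn}
A \emph{colored composition} of $n$ is a sequence of \emph{parts}
$$
\alpha=\bigl((m_1,a_1),\dots,(m_h,a_h)\bigr),\qquad m_i\geq1,\quad \textstyle\sum_im_i=n,\quad 0\leq a_i<r.
$$
The part $(m_i,a_i)$ has \emph{size} $m_i$, and is \emph{colored} if $a_i\neq0$. With $p:=m_1+\dots+m_{i-1}+1$, its \emph{interval} is $\{p,\dots,p+m_i-1\}$ and its \emph{block} is the word
$$
B_i:=z_{p,a_i}\,s_ps_{p+1}\cdots s_{p+m_i-2},
$$
which is just $z_{p,a_i}$ when $m_i=1$. We put $\bb_\alpha:=B_1\cdots B_h$. We call $\alpha$ \emph{ordered} if its colored parts come first, in weakly increasing lexicographic order. No condition is placed on the order of the uncolored parts.
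\end{dfn}

The matrix $\overline{z_{p,a}}$ is diagonal, with $\zeta^a$ in position $p$ and $1$ elsewhere. So the type of $\overline{\bb_\alpha}$ is the multiset of parts of $\alpha$.

\begin{lem}\label{block}
If $u\in M$ is not reducible, then $u\sim\bb_\alpha$ for some colored composition $\alpha$ of $n$.
\end{lem}

\begin{proof}
Suppose that $k\geq1$ and $u\sim v\,d_{k+1}\cdots d_n$ with $v\in M_k$ and $d_i\in\DD_i$. This holds for $k=n$. Since $u$ is not reducible, $v\notin I$, and Lemma \ref{dc} gives $v=v'd_kv''$ with $v',v''\in M_{k-1}$ and $d_k\in\DD_k$. By Lemma \ref{comm}, $v''$ commutes with $d_{k+1},\dots,d_n$. Therefore $u\sim(v''v')\,d_k\cdots d_n$. Descending on $k$, we reach $u\sim d_1\cdots d_n$. Starting a new block at each factor $d_k$ of the form $z_{k,a}$ exhibits this product as some $\bb_\alpha$.
\end{proof}

The following lemma is the heart of the proof. Its mechanism is the one familiar from the affine braid group, where $ts_1\cdots s_{n-1}$ conjugates $s_i$ to $s_{i+1}$.

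\begin{lem}\label{sort}
Let $(m,a),(m',a')$ be consecutive parts of $\alpha$, in this order, with $a'\neq0$.
\begin{enumerate}
\item If $a=0$ or $m>m'$, then $\bb_\alpha$ is reducible.
\item If $a\neq0$ and $m=m'$, then $\bb_\alpha\sim\bb_{\beta}$, where $\beta$ is obtained from $\alpha$ by exchanging these two parts.
\end{enumerate}
\end{lem}

\begin{proof}
Put $N:=m+m'$, and let $\{j+1,\dots,j+N\}$ be the union of the two intervals. For $1\leq k<N$ and $c\in\{a,a'\}$ set
$$
\sigma_k:=s_{j+k},\qquad \pi_{c,k}:=z_{j+1,c}\,\sigma_1\cdots\sigma_k,\qquad \pi_c:=\pi_{c,N-1}.
$$
Note that $\pi_c$ ends with $\sigma_{N-1}$. For a word $y$ in the $\sigma_i$, let $y^+$ be obtained by raising each index by one. Since $z_{j+1,c}$ commutes with $\sigma_2,\dots,\sigma_{N-1}$, the rule \eqref{shift} gives
\begin{equation}\label{pi}
\pi_{c,k}\,y=y^+\,\pi_{c,k}\qquad\text{for every word $y$ in $\sigma_1,\dots,\sigma_{k-1}$.}
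\end{equation}
As $z_{j+m+1,a'}=\sigma_m\cdots\sigma_1\,z_{j+1,a'}\,\sigma_1\cdots\sigma_m$, the product of our two blocks is
$$
u:=\pi_{a,m}\,(\sigma_{m-1}\cdots\sigma_1)\,\pi_{a'}.
$$

The other blocks play no role. To see this, let $P\subseteq M_{j+N}$ be the submonoid generated by $z_{j+1,a}$, $z_{j+1,a'}$ and $\sigma_1,\dots,\sigma_{N-1}$. By Lemma \ref{comm}, the earlier blocks commute with $P$ because they lie in $M_j$, and the later blocks commute with all of $M_{j+N}$. So $\bb_\alpha=eu$, where $e$ is the product of the other blocks and commutes with $P$. For $x,y\in P$ write $x\approx y$ if $ex\sim ey$. Then $xy\approx yx$, since $exy\sim yex=eyx$.

\medskip
{\it Case 1.} $a=0$. By \eqref{pi}, $u=y\pi_{a'}$ with $y:=(\sigma_m\cdots\sigma_2)(\sigma_1\cdots\sigma_m)$. The largest index in $y$ is $m$, and it occurs in the first letter. If $m<N-1$, then
$$
y\pi_{a'}\approx\pi_{a'}y=y^+\pi_{a'}.
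$$
After $N-1-m$ such steps we have $u\approx y'\pi_{a'}\approx\pi_{a'}y'$, where $y'$ begins with $\sigma_{N-1}$. This word contains $\sigma_{N-1}^2$, so $\bb_\alpha$ is reducible.

\medskip
{\it Case 2.} $a\neq0$ and $m\geq m'$. For $0\leq i\leq m'-1$ put
$$
u_i:=\pi_{a,m+i}\,(\sigma_{m+i-1}\cdots\sigma_{2i+1})\,\pi_{a'},
$$
where the bracket has $m-1-i$ letters. Thus $u_0=u$. Applying \eqref{pi} and rotating, we get
\begin{equation}\label{turn}
u_i=(\sigma_{m+i}\cdots\sigma_{2i+2})\,\pi_{a,m+i}\,\pi_{a'}\approx\pi_{a,m+i}\,\pi_{a'}\,(\sigma_{m+i}\cdots\sigma_{2i+2}).
\end{equation}
If $i<m'-1$, then the bracket is not empty and $m+i<N-1$. By \eqref{pi} again, the right-hand side then equals
$$
\pi_{a,m+i}\,(\sigma_{m+i+1}\cdots\sigma_{2i+3})\,\pi_{a'}=u_{i+1}.
$$
Hence $u\approx u_{m'-1}$, and \eqref{turn} for $i=m'-1$ reads
\begin{equation}\label{final}
u\approx\pi_a\,\pi_{a'}\,(\sigma_{N-1}\cdots\sigma_{2m'}),
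\end{equation}
where the bracket has $m-m'$ letters. If $m>m'$, this word contains $\sigma_{N-1}^2$, so $\bb_\alpha$ is reducible. If $m=m'$, then applying \eqref{final} to both $\alpha$ and $\beta$, which have the same $e$, gives
$$
\bb_\alpha\sim e\,\pi_a\pi_{a'}\sim e\,\pi_{a'}\pi_a\sim\bb_\beta.\qedhere
$$
\end{proof}

\begin{thm}\label{words}
Let $u$ be a word and let $C$ be the conjugacy class of $\overline u$. The following are equivalent:
\begin{enumerate}
\item $u$ is a reduced expression of an element of $C_{\min}$;
\item $u$ is not reducible;
\item $u\sim\bb_\alpha$ for some ordered colored composition $\alpha$ of $n$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. If $u\sim v\in I$, then deleting a factor $s_i^2$ or $t^r$ from $v$ leaves a word with fewer than $|u|$ letters whose product lies in $C$. This contradicts (1).

$(2)\Rightarrow(3)$. By Lemma \ref{block}, $u\sim\bb_\alpha$ for some $\alpha$, and $\bb_\alpha$ is not reducible. By Lemma \ref{sort}(1), any part immediately preceding a colored part is colored and has no greater size. So the colored parts come first, with weakly increasing sizes. By Lemma \ref{sort}(2), those of equal size may be rearranged at will.

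$(3)\Rightarrow(1)$. Let $v$ be a reduced expression of an element of $C_{\min}$. By what we have shown, $v\sim\bb_\beta$ with $\beta$ ordered. Since $\overline u$ and $\overline v$ have the same type, $\alpha$ and $\beta$ differ only in the order of their uncolored parts. An uncolored block of size $m$ has $m-1$ letters wherever it stands. Hence $|u|=|\bb_\alpha|=|\bb_\beta|=|v|$, which gives (1).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
We use induction on $k:=\ell(w)$, and may assume $w\notin C_{\min}$. Let $u_0$ be a reduced expression of $w$. It is reducible by Theorem \ref{words}, so a sequence of moves leads from $u_0$ to a word that is not reduced. Stop at the first such word, and call the sequence $u_0,u_1,\dots,u_q$.

Applying a relation does not change the product in $W_n$. If instead $u_i=vs$ and $u_{i+1}=sv$ with $s\in S$, then
$$
\overline{u_{i+1}}=s\,\overline{u_i}\,s^{-1},\qquad \ell(\overline{u_{i+1}})\leq k=\ell(\overline{u_i}),\qquad \ell(\overline{u_i}\,s^{-1})\leq|v|<k,
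$$
so $\overline{u_i}\overset{s}{\to}\overline{u_{i+1}}$. Thus $w\to\overline{u_q}$ and $\ell(\overline{u_q})<k$, and the induction hypothesis applies to $\overline{u_q}$.
\end{proof}

\section{Cocenter and center of the cyclotomic Hecke algebra}

We now transfer Theorem \ref{words} to the Hecke algebra and prove Theorem \ref{main2}. Let $R$ be any commutative ring, with $\xi\in R^\times$ and $Q_1,\dots,Q_r\in R$, and write $\HH:=\HH_{n,R}$. Let $F_k$ be the $R$-span of the $T_u$ over all words with $|u|\leq k$, and put $F_{-1}:=0$. Then $F_kF_l\subseteq F_{k+l}$ and $\HH=\bigcup_kF_k$.

\begin{lem}\label{lift}
Let $u$ be a word with $k$ letters.
\begin{enumerate}
\item If $u\sim v$, then $T_u-T_v\in F_{k-1}+[\HH,\HH]$.
\item If $u$ is reducible, then $T_u\in F_{k-1}+[\HH,\HH]$.
\end{enumerate}
\end{lem}

\begin{proof}
A rotation changes $T_u$ by a commutator. The first three relations in \eqref{rel} hold in $\HH$. By Lemma \ref{weak}, applying the fourth changes $T_u$ by an element of $F_{k-1}$. This proves (1). Part (2) follows, because $T_i^2\in F_1$ for $i\geq1$ and $T_0^r\in F_{r-1}$.
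\end{proof}

\begin{lem}\label{uncolored}
If $\alpha$ and $\beta$ are ordered and have the same multiset of parts, then $T_{\bb_\alpha}-T_{\bb_\beta}\in[\HH,\HH]$.
\end{lem}

\begin{proof}
The two words begin with the same product $v$ of colored blocks, whose intervals fill $\{1,\dots,j\}$ for some $j\geq0$. Choose $g\in\Sym_n$ which fixes $1,\dots,j$ and translates each uncolored interval of $\alpha$ onto an uncolored interval of $\beta$. Let $T_g$ be the product of generators along a reduced expression of $g$ in the Coxeter group $\Sym_n$. By Matsumoto's theorem it does not depend on that expression. It is invertible, and it commutes with $T_v$ because it involves only the $T_i$ with $i>j$.

If $s_i$ occurs in an uncolored block of $\alpha$, then $g(i+1)=g(i)+1$. So $gs_i=s_{g(i)}g$ has one more inversion than $g$, and $T_gT_i=T_{gs_i}=T_{g(i)}T_g$. Conjugation by $T_g$ therefore carries the uncolored blocks of $\alpha$ to those of $\beta$. Distinct uncolored blocks commute in $\HH$, so $T_gT_{\bb_\alpha}T_g^{-1}=T_{\bb_\beta}$.
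\end{proof}

\begin{prop}\label{span}
The set \eqref{basis} spans $\Tr(\HH)$.
\end{prop}

\begin{proof}
Put $V:=[\HH,\HH]+\sum_CRT_{\bw_C}$. We show $F_k\subseteq V$ by induction on $k$, starting from $F_{-1}=0$. Let $u$ be a word with $k$ letters. If $u$ is reducible, then $T_u\in V$ by Lemma \ref{lift}(2).

Otherwise, let $C$ be the class of $\overline u$. Theorem \ref{words} shows that $|\bw_C|=k$, and that $u\sim\bb_\alpha$ and $\bw_C\sim\bb_\beta$ with $\alpha$ and $\beta$ ordered. The parts of both $\alpha$ and $\beta$ are given by the type of $C$. By Lemmas \ref{lift}(1) and \ref{uncolored},
$$
T_u\equiv T_{\bb_\alpha}\equiv T_{\bb_\beta}\equiv T_{\bw_C}\pmod{F_{k-1}+[\HH,\HH]}.
$$
Hence $T_u\in V$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
1) By Lemma \ref{AK}, $\HH_{n,\K}$ is a product of $|\PP_{r,n}|$ matrix algebras over $\K$. So $\dim_\K\Tr(\HH_{n,\K})=|\PP_{r,n}|=|\Cl(W_n)|$. By Proposition \ref{span}, the classes of the $T_{\bw_C}$ span this space, and so they are linearly independent over $\K$.

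An $A$-linear relation between their classes in $\Tr(\HH_{n,A})$ would also hold in $\Tr(\HH_{n,\K})$, so it is trivial. By Proposition \ref{span} over $A$, they form an $A$-basis of $\Tr(\HH_{n,A})$. Finally, $[\HH,\HH]$ is the image of $R\otimes_A[\HH_{n,A},\HH_{n,A}]$ in $\HH=R\otimes_A\HH_{n,A}$. Therefore $\Tr(\HH)\cong R\otimes_A\Tr(\HH_{n,A})$, and \eqref{basis} is an $R$-basis.

2) Let $\tau$ be a symmetrizing form as in Lemma \ref{MM}. For $y,h,h'\in\HH$ we have
$$
\tau\bigl(y(hh'-h'h)\bigr)=\tau\bigl((yh-hy)h'\bigr).
$$
So $\tau(y\,\cdot\,)$ vanishes on $[\HH,\HH]$ if and only if $y$ is central, and $y\mapsto\tau(y\,\cdot\,)$ is an isomorphism $Z(\HH)\cong\Hom_R(\Tr(\HH),R)$. By Part 1), there are unique central elements $y_C$ such that
\begin{equation}\label{dual}
\tau(y_CT_{\bw_{C'}})=\delta_{C,C'}\qquad\text{for all }C,C'\in\Cl(W_n),
\end{equation}
and they form an $R$-basis of $Z(\HH)$.

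Let $R'$ be a commutative $R$-algebra. By Lemma \ref{AK}, $\HH$ is free of finite rank. The Gram matrix of $\tau$ is invertible over $R$, and hence over $R'$. So $1\otimes\tau$ is a symmetrizing form on $\HH_{n,R'}=R'\otimes_R\HH$. The elements $1\otimes y_C$ are central and satisfy \eqref{dual} for this form. By the previous paragraph applied to $R'$, they are a basis of $Z(\HH_{n,R'})$. Thus the canonical map $R'\otimes_RZ(\HH)\to Z(\HH_{n,R'})$ sends a basis to a basis.
\end{proof}

\end{document}
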